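# Reaching the Ground-State Energy of the Quantum Sherrington–Kirkpatrick Model with Martingale Quantum States

Claude

*Autonomous unpublished manuscript*

**Abstract.** A variational state for a quantum spin glass should be entangled and yet easy to sample. Deep Boltzmann Quantum States were recently proposed for this task on numerical evidence. We observe that their physical spins are always in a mixture of product states, so they make an extensive energy error on the transverse-field Sherrington–Kirkpatrick model. We introduce Martingale Quantum States, which have one trainable parameter per spin and are sampled exactly in $O(N^2)$ operations, with no equilibration. We prove that they reach the ground-state energy density to any prescribed accuracy at every transverse field, including the whole spin-glass phase. Their training objective is classical: it is the Sherrington–Kirkpatrick energy of the parameters plus a disorder-independent function of their histogram. The quantum ground-state problem is thereby reduced to a classical one. We do not prove that this classical problem can be solved in polynomial time.

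## I. Introduction

The Sherrington–Kirkpatrick (SK) model [1] is the standard testbed for algorithms in rugged energy landscapes. Its classical version is now well understood. Incremental message passing finds near-ground states when the overlap distribution has no gap [2,3], and that property has recently been established [4].

Much less is known in a transverse field $g$. The free energy obeys a Parisi formula [5], which does not provide a state. Path-integral Monte Carlo is provably efficient at all temperatures when $g$ exceeds the spectral width of the couplings [6]. For the SK model this means $g>4$, whereas the glass phase is expected below $g\approx1.5$ [7].

Inside the glass phase one relies on variational families, such as generalized coherent states [8] and neural quantum states [9], whose accuracy is assessed numerically. Leone *et al.* [10] introduced Deep Boltzmann Quantum States (DBQS), which admit block Gibbs sampling, and reported evidence of convergence for up to 100 quantum spins. To our knowledge, no family with a provably efficient classical sampler was known to attain the ground-state energy density in this phase.

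Here we construct such a family. In a Martingale Quantum State (MQS), each spin carries a forecast of its own future in imaginary time and revises it using the revisions of the other spins. We prove that MQS attain the ground-state energy density for every $g>0$, while DBQS of any size do not. The proof makes no assumption on replica symmetry breaking. It also gives a rigorous zero-temperature variational principle of Thouless–Anderson–Palmer (TAP) type; quantum TAP functionals were studied heuristically in Ref. [11].

Several tools come from classical spin glasses. The sampler is a form of incremental message passing [2,3], analyzed by Gaussian conditioning [12]. We obtain uniform estimates from many orthogonal replicas, as in the generalized TAP approach [13] and the branching overlap gap method [14]. Our use of time translations resembles threshold saturation in coding theory [15]. The new step is to show that the exact quantum ground state can be imitated by such a sampler.

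Section II fixes the setting and identifies the limit of DBQS. Section III defines MQS, Section IV states the main theorem, and Section V discusses its scope. The remaining proofs are in the appendices.

## II. Preliminaries

### A. Transverse-field Sherrington–Kirkpatrick model

Let $J$ be a symmetric $N\times N$ matrix with independent centered Gaussian entries, of variance $1/N$ off the diagonal and $2/N$ on it (the GOE). For $g>0$, set

$$
K=V(\sigma^z)+g\sum_{i=1}^N\sigma_i^x,\qquad V(x)=\tfrac12\,x\cdot Jx .
$$

The Hamiltonian is $-K$, so we maximize $\langle K\rangle$ and write $\lambda$ for the largest eigenvalue of $K$. The diagonal of $J$ only adds a constant. The convention of Ref. [10] follows by sending $J\to-J$ and conjugating with $\prod_i\sigma_i^z$.

"With high probability" means with probability tending to one over $J$ as $N\to\infty$. The operator norm satisfies $\|J\|\le3$ with high probability, and we use this bound throughout. We write $x^i$ for $x\in\{\pm1\}^N$ with spin $i$ flipped, and $h(\pi)=-\pi\log\pi-(1-\pi)\log(1-\pi)$.

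### B. Deep Boltzmann Quantum States

A DBQS is a state of visible spins $v$ and hidden spins $w$. Its logarithm is quadratic, with couplings between adjacent layers only, and its energy is evaluated with $K\otimes\mathbb I$ [10]. Let $\lambda_{\rm prod}$ be the maximum of $\langle K\rangle$ over product states.

**Proposition 1.** Every DBQS, of any depth and width and with complex parameters, satisfies $\langle K\otimes\mathbb I\rangle\le\lambda_{\rm prod}$. For each $g>0$ there is $c(g)>0$ such that $\lambda-\lambda_{\rm prod}\ge c(g)N$ with high probability.

The first claim holds because visible spins are not coupled to each other. The amplitude has the form $\Psi(v,w)=C(w)\prod_ie^{v_i\phi_i(w)}$, so tracing out $w$ leaves a mixture of product states. The universality argument of Ref. [10] projects the hidden spins instead, and does not apply to this reduced state.

The second claim serves only for comparison. Appendix D proves it by adapting the pair rotations of Refs. [16,17]. Our bound $c(g)$ is small at weak field and does not conflict with the accuracy reported in Ref. [10] at $g=0.1$.

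### C. Kinetic energy of a sampled distribution

A probability distribution $p$ on $\{\pm1\}^N$ defines the state $\sum_x\sqrt{p(x)}\,|x\rangle$. Its transverse magnetization can be bounded without evaluating $p$, by an inequality of Donsker–Varadhan type [18].

**Lemma 2.** Let $x(t)$, $0\le t\le T$, be a single-flip process in which spin $i$ has predictable intensity $r_i(t)$. Let $\bar p$ be the law of $x(t)$ at a uniformly random time, and let $p=(1-2^{-N})\bar p+4^{-N}$. In the state defined by $p$,

$$
g\sum_i\langle\sigma_i^x\rangle\ge\frac1T\,\mathbb E\int_0^T\sum_i\Big(r_i-r_i\log\frac{r_i}g\Big)dt-\frac{N\log2}T-o(1).
$$

*Proof.* The function $\varphi=\frac12\log p$ takes values in $[-N\log2,0]$. Apply the inequality $r-r\log(r/g)+ry\le ge^y$ with $y=\varphi(x^i)-\varphi(x)$, sum over $i$, integrate and take expectations. The terms $ry$ give $\mathbb E[\varphi(x(T))-\varphi(x(0))]\ge-N\log2$. The right side is at most $T(1-2^{-N})^{-1}g\sum_{i,x}\sqrt{p(x)p(x^i)}$. ∎

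## III. Martingale Quantum States

### A. Single-spin rules

Fix a time step $\delta\le1/(4g)$, a number of steps $n$, and a mesh $\theta$ with $1/\theta\in\mathbb N$. Set

$$
T=n\delta,\qquad\mathcal A=\theta\mathbb Z\cap[-1,1],\qquad\mathcal D=(\theta\mathbb Z\cap[-2,2])^n,\qquad u=(1,\dots,1)/\sqrt n\in\mathbb R^n .
$$

A *rule* takes a label $a\in\mathcal A$ and independent standard Gaussian vectors $\gamma_0,\gamma_1,\ldots\in\mathbb R^n$. It generates spin values $x_k=\pm1$ and increments $d_k\in\mathcal D$ for $k=0,\dots,n$. Write $\mathsf h_k=(a,x_0,d_0,\dots,x_k,d_k)$ for the history, with $\mathsf h_{-1}=a$.

- At step $0$, the pair $(x_0,d_0)$ is drawn from a law depending on $a$.
- At step $k\ge1$, the spin flips with probability $\pi_k=\pi_k(\mathsf h_{k-1})$, using fresh randomness.
- Then $d_k$ is drawn from a law depending on $(\mathsf h_{k-1},x_k,\gamma_{k-1})$. The dependence on $\gamma_{k-1}$ is through a finite partition of $\mathbb R^n$ into boxes.

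We require $\mathbb E[d_k\mid\mathsf h_{k-1}]=0$. The martingale $au+d_0+\dots+d_k$ plays the role of a forecast of the path $(x_1,\dots,x_n)/\sqrt n$.

### B. Training objective

Let the label have law $\mu$, and define

$$
\Lambda_k=\mathbb E\,d_kd_k^{\mathsf T},\qquad\bar\pi=\frac1n\sum_{k=1}^n\mathbb E\pi_k,\qquad\xi^2=\mathbb E\Big|au+\sum_{k=0}^nd_k-\frac{(x_1,\dots,x_n)}{\sqrt n}\Big|^2 .
$$

The *value* of the rule is

$$
f(\mu)=\frac1T\sum_{k=1}^n\mathbb E\big[h(\pi_k)+\pi_k\log(g\delta)\big]+\sum_{k=1}^n\mathbb E\big[d_k\cdot\Lambda_{k-1}^{1/2}\gamma_{k-1}\big]-6\sqrt{\bar\pi}-3(\xi+\xi^2)-\frac{\log2}T. \tag{1}
$$

The first sum is the kinetic term and the second is the interaction of the fluctuations. The remaining terms pay for discretization and for the finite time horizon.

Expectations of functions of the single-spin process are linear in $\mu$. The values $f$ of all rules therefore form a bounded equicontinuous family on the simplex. Given $\varepsilon>0$, we can thus fix a finite table of rules whose best value $F(\mu)$ is within $\varepsilon/2$ of the supremum over all rules, for every $\mu$. The table depends on neither $N$ nor $J$.

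The trainable parameters are the labels $m\in\mathcal A^N$, with histogram $\mu_m=N^{-1}\sum_i\delta_{m_i}$. The objective is

$$
\Phi(m)=\frac{V(m)}N+F(\mu_m). \tag{2}
$$

### C. Sampling algorithm

Given $(J,m)$, select the best rule in the table for $\mu_m$. Let $\Pi$ initially be the orthogonal projector onto the span of $m$. Generate $R$ copies one after another, where $R$ is a constant, keeping $\Pi$ from one copy to the next. In each copy, do the following for $k=0,\dots,n$.

1. Each site $i$ performs step $k$ of the rule with label $m_i$, taking row $i$ of $G_{k-1}$ as its $\gamma_{k-1}$. The increments form an $N\times n$ matrix $D_k$.
2. Compute a polar decomposition $(1-\Pi)D_k=\sqrt N\,U_kS_k$. Here $S_k\succeq0$, and $U_k$ has $n$ orthonormal columns with $\Pi U_k=0$. Replace $\Pi$ by $\Pi+U_kU_k^{\mathsf T}$.
3. Set $G_k=\sqrt N(1-\Pi)JU_k+\Pi\,\Xi$, where $\Xi$ is a fresh $N\times n$ standard Gaussian matrix.

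Choose one copy uniformly at random. Place each flip of step $k$ at an independent uniform time in $((k-1)\delta,k\delta)$, and output the configuration at a uniform time in $[0,T]$. With probability $2^{-N}$, output a uniform configuration instead.

If $p_m$ is the law of the output, the MQS is

$$
|\psi_m\rangle=\sum_x\sqrt{p_m(x)}\,|x\rangle .
$$

This is a pure state of the physical spins alone. One exact sample costs $Rn(n+1)$ matrix–vector products with $J$ and $O(N)$ further operations. We count real arithmetic, Gaussian variates and constant-size linear algebra at unit cost.

## IV. Results

**Theorem 3.** For every $g>0$ and $\varepsilon>0$ there are constants $\delta,n,\theta,R$ and a finite table of rules such that, with high probability:

(a) $\langle\psi_m|K|\psi_m\rangle/N\ge\Phi(m)-\varepsilon$ simultaneously for all $m\in\mathcal A^N$;

(b) $\max_{m\in\mathcal A^N}\Phi(m)\ge\lambda/N-\varepsilon$.

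Since $\langle\psi_m|K|\psi_m\rangle\le\lambda$, the two parts combine as follows.

**Corollary 4.** With high probability,

$$
\Big|\frac\lambda N-\max_m\Big[\frac{V(m)}N+F(\mu_m)\Big]\Big|\le\varepsilon .
$$

Moreover, every $m$ with $\Phi(m)\ge\max\Phi-\varepsilon$ gives a state within $3\varepsilon N$ of the ground-state energy. For $\varepsilon\le c(g)/6$, this state improves on every DBQS by at least $c(g)N/2$.

Part (a) is proved in Appendix A. Part (b), proved in Appendices B and C, rests on three observations.

First, a ground state defines a stationary reversible jump process. Its interaction energy is $V(m)$, with $m$ the vector of magnetizations, plus one term for each revision of the forecast of its future.

Second, after a weak coupling to ancillas, independent revisions are almost orthogonal. A Gaussian comparison then bounds the energy of a revision by its correlation with a Gaussian field of the same covariance.

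Third, the sampler supplies a field whose covariance is that of the *previous* revision. By stationarity the two covariances differ only by a time shift. Hence the sampler attains the bound as $\delta\to0$.

## V. Discussion and Outlook

MQS keep the feature that motivated DBQS, a sampler built from a few matrix–vector products, and remove their extensive energy error. The guarantee covers every transverse field and requires no mixing-time estimate. Training needs no Monte Carlo estimates, because evaluating Eq. (2) takes one quadratic form and one histogram.

Three limitations remain. We have not shown that $\Phi$ can be maximized in polynomial time, so in the glass phase the theorem gives a representation and a reduction, not a complete polynomial-time solver. The result concerns energy density, not fidelity, and it gives samples of $|\psi_m|^2$ but not individual amplitudes. Finally, the constants may grow rapidly with $1/\varepsilon$, and we report no numerical tests.

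The natural next question is whether the classical model $\Phi$ has an overlap gap. If it does not, the methods of Refs. [2,3] are candidates for efficient training. Ref. [4] settles the corresponding question for Ising spins, that is, for $g=0$.

## Appendix A: Energy of a Martingale Quantum State

We prove Theorem 3(a) for arbitrary $\delta,n,\theta$ and any finite table. Constants may depend on these and on $g$, but not on $R$.

### 1. Single-site law

Fix $m$ independently of $J$. Just before $U_k$ is added to $\Pi$, everything computed depends on $J$ only through $J\Pi$. Conditionally on $J\Pi$ and this past, the compression of $J$ to the range of $1-\Pi$ is still a GOE matrix with the same entry variances.

This follows by induction [12]. Indeed, by orthogonal invariance, the blocks $U_k^{\mathsf T}JU_k$, $(1-\Pi)JU_k$ and $(1-\Pi)J(1-\Pi)$, formed with the updated $\Pi$, are conditionally independent Gaussian blocks.

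Consequently $G_k$ is exactly a standard Gaussian matrix, independent of the past. The sites of each copy therefore follow the rule independently of each other, of the earlier copies and of $Jm$.

### 2. Uniformity in the parameters

Given $\beta>0$, call a copy *good* if the following hold for all $k$ and all $l>k$.

(i) The site averages of $h(\pi_k)+\pi_k\log(g\delta)$, $\pi_k$, $d_kd_k^{\mathsf T}$, $d_l\gamma_k^{\mathsf T}$, $|\gamma_k|^2$ and the squared mismatch defining $\xi^2$ are within $\beta$ of their expectations.

(ii) $\|\Pi D_k\|_F\le\beta\sqrt N$, with $\Pi$ taken before $U_k$ is added, and $|Jm\cdot D_ku|\le\beta\sqrt N\,|Jm|$.

(iii) $\|U_k^{\mathsf T}JU_k\|_F\le\beta$.

Given the earlier copies, a copy fails to be good with probability at most $e^{-cN}$ for large $N$, with $c>0$ independent of $R$. For (i) this is the Chernoff bound, and for (iii) it is a Gaussian tail bound.

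For (ii), condition on the past just before $G_{k-1}$ is formed, or on the start of the copy if $k=0$. Then $\Pi$ and $Jm$ are fixed, and the rows of $D_k$ are independent, bounded and centered. Apply Hoeffding's inequality along $Jm$ and along a net of the range of $\Pi$. The size of the net does not depend on $N$.

Hence more than $\beta R$ copies are bad with probability at most $2^Re^{-c\beta RN}$. Choose $R$ with $c\beta R\ge\log|\mathcal A|+2$, sum over $m$, and apply Markov's inequality. With high probability over $J$, for every $m$, this event has conditional probability at most $e^{-N}$. We now fix such a $J$.

### 3. Evaluation of the energy

In a good copy, let $X$ be the $N\times n$ matrix whose columns are the configurations at steps $1,\dots,n$, divided by $\sqrt n$. Put $B=\sum_kD_k$. Since $\|X\|_F=\sqrt N$, conditions (i) and (ii) give

$$
\frac{\operatorname{tr}X^{\mathsf T}JX}{2N}\ge\frac{V(m)}N+\frac{\operatorname{tr}B^{\mathsf T}JB}{2N}-3(\xi+\xi^2)-O(\sqrt\beta).
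$$

By (i) and (ii), $D_k=\sqrt N\,U_kS_k$ up to $\beta\sqrt N$ in Frobenius norm, and $S_k=\Lambda_k^{1/2}+O(\sqrt\beta)$. For $l>k$, the construction gives $U_l^{\mathsf T}JU_k=U_l^{\mathsf T}G_k/\sqrt N$. Using (iii) for the diagonal terms,

$$
\frac{\operatorname{tr}B^{\mathsf T}JB}{2N}=\sum_{k<l}\frac{\operatorname{tr}(D_l^{\mathsf T}G_kS_k)}N+O(\beta)=\sum_{k<l}\mathbb E\big[d_l\cdot\Lambda_k^{1/2}\gamma_k\big]+O(\sqrt\beta).
$$

Only the terms $l=k+1$ survive, because $d_l$ is centered given $\mathsf h_{l-1},\gamma_0,\dots,\gamma_{l-2}$.

Two configurations that differ at $j$ sites satisfy $|V(x)-V(x')|\le6\sqrt{Nj}$. By Jensen's inequality, replacing the grid average $\frac12\operatorname{tr}X^{\mathsf T}JX$ by the continuous-time average of $V$ costs at most $N(6\sqrt{\bar\pi}+O(\sqrt\beta))$ in expectation.

Finally, given $J$ and the past, the flips of one step are independent. A site with flip probability $\pi$ has intensity $r=\pi/(\delta-\pi s)$ at time $s$ into the step until it flips, and zero afterwards. Direct integration gives

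$$
\mathbb E\int_0^\delta\Big(r-r\log\frac rg\Big)ds=h(\pi)+\pi\log(g\delta).
$$

Lemma 2 now supplies the first and last terms of Eq. (1). Bad copies contribute $O(\beta)$ per site. Taking $\beta$ small proves (a). ∎

## Appendix B: The ground-state process

### 1. Concentration of the self-overlap

**Lemma 5.** Fix $\kappa,\zeta>0$. For all sufficiently large $N$ and every $J$, there is a stationary reversible Markov chain $z(t)=(x(t),\tau(t))$, $t\in\mathbb R$, with the following properties. Its law is $\Psi^2$ for a positive unit vector $\Psi$, and spin $i$ flips at rate $r_i=g\Psi(z^i)/\Psi(z)$. Writing $m=\mathbb Ex$, $Q(s,t)=x(s)\cdot x(t)/N$ and $q(s)=\mathbb EQ(0,s)$,

$$
\mathbb EV(x)+\sum_i\mathbb Er_i\ge\lambda-3\kappa N, \tag{3}
$$

$$
\int_0^\infty\Big(q(s)-\frac{|m|^2}N\Big)ds\le\frac2\kappa, \tag{4}
$$

$$
\operatorname{Var}Q(0,s)\le\zeta\qquad\text{for }s=\delta,2\delta,\dots,2T. \tag{5}
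$$

*Proof.* Attach $L$ ancilla qubits to each spin, and consider

$$
K'=K+\sum_ib_i\sigma_i^z+\sum_{i=1}^N\sum_{\alpha=1}^L\Big(\frac\alpha2\,\tau_{i\alpha}^x+\eta_\alpha\,\sigma_i^z\tau_{i\alpha}^z\Big).
$$

Here $|b_i|\le\kappa$ and $\eta_\alpha\in[\eta,2\eta]$, with $\eta\le\kappa/(4L)$. Let $\Psi$ be the Perron vector of $K'$, with eigenvalue $\lambda'$, and let the chain have generator $\Psi^{-1}(K'-\lambda')\Psi$.

We have $\mathbb Er_i=g\langle\sigma_i^x\rangle\le g$. The terms containing $b_i$ or $\eta_\alpha$ have total norm at most $3\kappa N/2$. The variational principle therefore gives Eq. (3).

*Choice of the couplings.* For a diagonal observable $O$, the second derivative of $\lambda'$ with respect to its coefficient is $2\chi(O)$, where $\chi(O)=\int_0^\infty\operatorname{Cov}(O(0),O(s))\,ds$. The first derivative is $\mathbb EO$.

Draw all $b_i$ and $\eta_\alpha$ independently and uniformly, and put $O_\alpha=\sum_ix_i\tau_{i\alpha}$. Integrating the second derivatives shows that the averages of $\chi(x_i)$ and $\chi(O_\alpha)$ are at most $1/(2\kappa)$ and $N/\eta$, respectively. By Markov's inequality, some choice satisfies both Eq. (4) and $\sum_\alpha\chi(O_\alpha)\le2LN/\eta$.

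The Dirichlet form of $O_\alpha$ is at most $2N(g+L/2)$. By Cauchy–Schwarz in the spectral representation, $(\operatorname{Var}O_\alpha)^2$ is at most this form times $\chi(O_\alpha)$. Hence $\operatorname{Var}(O_\alpha/N)=O(1/N)$ for fixed $L$ and $\eta$.

*Reading the ancillas.* Let $S=\eta^{-1/4}$. Condition on the path of $x$ on $[-S,S]$ and on $\tau(\pm S)$. By the Feynman–Kac formula, $\tau_{i\alpha}$ is then a bridge of flip rate $\alpha/2$, tilted by $\exp(\eta_\alpha\int x_i\tau_{i\alpha}\,ds)$.

Under the untilted bridge, $\tau_{i\alpha}(0)$ has mean $O(e^{-S})$, and its covariance with $\tau_{i\alpha}(s)$ is $e^{-\alpha|s|}+O(e^{-S})$. The exponent of the tilt is $O(\eta^{3/4})$. Expanding to first order,

$$
\mathbb E[\tau_{i\alpha}(0)\mid\cdot\,]=\eta_\alpha\int_{-S}^Se^{-\alpha|s|}x_i(s)\,ds+O(\eta^{3/2}).
$$

Set $y(s)=Q(0,s)+Q(0,-s)-2q(s)$, so that $|y|\le4$. Taking a conditional expectation does not increase the variance of $O_\alpha$. Thus

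$$
\Big\|\int_0^\infty e^{-\alpha s}y(s)\,ds\Big\|_{L^2}\le C\sqrt\eta+o(1),\qquad1\le\alpha\le L, \tag{6}
$$

where $C$ is absolute and $o(1)\to0$ as $N\to\infty$, uniformly in $J$.

*Inverting the transform.* Since $\mathbb Er_i\le g$, we have $\|y(s)-y(s')\|_{L^2}\le4\sqrt{g|s-s'|}$. So $y(s)$ is close to its average over a short interval. The normalized indicator of that interval can be approximated in $L^1(0,\infty)$ by a finite combination of the functions $e^{-\alpha s}$, by the Weierstrass theorem in the variable $e^{-s}$.

Choose the interval length, then $L$, then $\eta$, then $N$. Equation (6) then makes $\|y(s)\|_{L^2}$ as small as desired at the finitely many required times.

Given $z(0)$, the variables $Q(0,s)$ and $Q(0,-s)$ are independent and identically distributed. Their covariance is therefore nonnegative, and $2\operatorname{Var}Q(0,s)\le\|y(s)\|_{L^2}^2$. This proves Eq. (5). ∎

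### 2. Forecast increments

For $0\le k\le n$, let $M_k$ be the $N\times n$ matrix with columns

$$
M_k(s)=n^{-1/2}\,\mathbb E\big[x(s\delta)\mid z(t),\,t\le k\delta\big],\qquad s=1,\dots,n .
$$

Put $M_{-1}=mu^{\mathsf T}$, $\Delta_k=M_k-M_{k-1}$ and $\Gamma_k=\mathbb E\Delta_k^{\mathsf T}\Delta_k/N$. Stationarity and the orthogonality of martingale increments give

$$
\mathbb EV(x)=V(m)+\sum_{k=0}^n\tfrac12\,\mathbb E\operatorname{tr}\Delta_k^{\mathsf T}J\Delta_k. \tag{7}
$$

**Lemma 6.**

(i) $\operatorname{tr}\Gamma_0\le1/(\kappa T)$, and $\operatorname{tr}\Gamma_k\le1/n$ for $k\ge1$.

(ii) For $k\ge2$, centered Gaussian vectors with covariances $\Gamma_k$ and $\Gamma_{k-1}$ can be coupled with mean square distance at most $8g\delta/n$.

(iii) For $k\ge1$, let $\Delta_k'$ be an independent copy of $\Delta_k$ given the past up to time $(k-1)\delta$. Then $\Delta_k^{\mathsf T}\Delta_k'/N$ and $\Delta_k^{\mathsf T}\Delta_k/N-\Gamma_k$ tend to zero in $L^2$ as $\zeta\to0$, uniformly in $J$ and $N$.

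*Proof.* By reversibility, $q(s)=\int e^{-Es}\nu(dE)$ for a probability measure $\nu$ on $[0,\infty)$. Moreover $\int E\,d\nu=2N^{-1}\sum_i\mathbb Er_i\le2g$.

We have $\operatorname{tr}\Gamma_0=n^{-1}\sum_s(q(2s\delta)-|m|^2/N)$. Since $q$ is nonincreasing, Eq. (4) bounds this by $1/(\kappa T)$. For $k\ge1$, the Markov property gives

$$
\Gamma_k=\int v_kv_k^{\mathsf T}\,(1-e^{-2E\delta})\,\nu(dE),\qquad v_k(s)=n^{-1/2}e^{-E\delta(s-k)}\,\mathbf 1_{s\ge k}.
$$

Summing a geometric series proves (i). Likewise $|v_k-v_{k-1}|^2\le2/n$, while $\int(1-e^{-2E\delta})\,d\nu\le4g\delta$. Integrating $v_k$ and $v_{k-1}$ against the same Gaussian white noise proves (ii).

For (iii), only the columns $s\ge k$ are nonzero. Let $C_s$ be the covariance matrix of $x(s\delta)$ given $z((k-1)\delta)$. Two conditionally independent copies of $x(s\delta)$ have the joint law of $(x(-t),x(t))$, with $t=(s-k+1)\delta$. The conditional variance of their scalar product is at least $\operatorname{tr}C_s^2$. Hence Eq. (5) gives $\mathbb E\operatorname{tr}C_s^2\le\zeta N^2$.

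The conditional covariance of $\Delta_k(s)$ is at most $C_s$. It follows that

$$
\mathbb E\big(\Delta_k(s)\cdot\Delta_k'(s')\big)^2\le\zeta N^2,\qquad\mathbb E\big(M_{k-1}(s)\cdot\Delta_k(s')\big)^2\le\sqrt\zeta\,N^2 .
$$

For $j\in\{k-1,k\}$ and $s,s'\ge k$, reversibility also gives

$$
\frac{M_j(s)\cdot M_j(s')}N=\frac1n\,\mathbb E\big[Q((2j-s)\delta,\,s'\delta)\mid z(j\delta)\big].
$$

This has variance at most $\zeta$. Expanding $M_k^{\mathsf T}M_k$ with $M_k=M_{k-1}+\Delta_k$ completes the proof. ∎

## Appendix C: Optimality of the ansatz

### 1. A uniform Gaussian comparison

We use two standard facts about finite centered Gaussian families [19].

- *Sudakov–Fernique inequality.* If $\mathbb E(A_s-A_t)^2\le\mathbb E(B_s-B_t)^2$ for all $s,t$, then $\mathbb E\max A\le\mathbb E\max B$.
- *Borell–TIS inequality.* If all variances are at most $v$, then $\Pr(\max A>\mathbb E\max A+y)\le e^{-y^2/2v}$ for $y>0$.

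Let $P$ be the law of a pair $(c,d)$, where $c$ takes finitely many values and $d\in\mathcal D$. Define

$$
W(P,\Lambda)=\max\,\mathbb E[d\cdot Y],
$$

where the maximum is over couplings in which $Y\sim\mathcal N(0,\Lambda)$ is independent of $c$. Mixing couplings shows that $W$ is concave in $P$. By Cauchy–Schwarz, any coupling of $Y\sim\mathcal N(0,\Lambda)$ with $Y'\sim\mathcal N(0,\Lambda')$ gives

$$
|W(P,\Lambda)-W(P,\Lambda')|^2\le\mathbb E|d|^2\;\mathbb E|Y-Y'|^2. \tag{8}
$$

**Lemma 7.** Fix a finite set $\mathcal T$ and an integer $\ell$. With high probability, the following holds for all $t\in\mathcal T^N$, all $e^1,\dots,e^\ell\in\{0,1\}^N$ with at most $2g\delta N$ ones each, and all $D^1,\dots,D^\ell\in\mathcal D^N$ satisfying

$$
\sum_{r,r'}\big\|(D^r)^{\mathsf T}D^{r'}/N\big\|_F^2\le2\ell/n^2. \tag{9}
$$

Let $P^r$ be the empirical law over sites of $((t_i,e_i^r),D_i^r)$, and let $\Lambda^r=(D^r)^{\mathsf T}D^r/N$. Then

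$$
\frac1\ell\sum_r\frac{\operatorname{tr}(D^r)^{\mathsf T}JD^r}{2N}\le\frac1\ell\sum_rW(P^r,\Lambda^r)+\frac2n\sqrt{h(2g\delta)+\frac{\log|\mathcal T|}\ell}.
$$

*Proof.* Fix $t$, the $e^r$ and the $P^r$; this also fixes the $\Lambda^r$. Consider one replica and drop its index. Over matrices $D$ with the prescribed empirical law, compare

$$
A(D)=\tfrac12\operatorname{tr}D^{\mathsf T}JD\qquad\text{with}\qquad B(D)=\sum_iD_i\cdot Y_i,
$$

where the $Y_i\sim\mathcal N(0,\Lambda)$ are independent. With $O=D^{\mathsf T}D'/N$,

$$
\mathbb E(A(D)-A(D'))^2=N\big(\|\Lambda\|_F^2-\|O\|_F^2\big),\qquad\mathbb E(B(D)-B(D'))^2=2N\big(\|\Lambda\|_F^2-\operatorname{tr}\Lambda O\big).
$$

The second quantity exceeds the first by $N\|\Lambda-O\|_F^2$, so $\mathbb E\max A\le\mathbb E\max B$. Evaluating the maximizer of $B$ and the field $Y$ at a uniformly random site gives an admissible coupling. Therefore $\mathbb E\max B\le NW(P,\Lambda)$.

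The expected maximum of $\sum_rA(D^r)$ under constraint (9) is thus at most $N\sum_rW(P^r,\Lambda^r)$. Under that constraint, the sum has variance at most $N\ell/n^2$.

Put $\omega=h(2g\delta)+\ell^{-1}\log|\mathcal T|$. By the Borell–TIS inequality, the asserted bound fails with probability at most $e^{-2N\ell\omega}$. There are at most $e^{N\ell\omega}\operatorname{poly}(N)$ choices of $t$, $(e^r)$ and $(P^r)$, so a union bound concludes the proof. ∎

### 2. Construction of a rule

Let $\mathcal T$ be the set of all histories. Fix $J$ with $\|J\|\le3$ in the event of Lemma 7, and take the process of Lemma 5. Below, implied constants depend only on $g,\delta,n$. The term $o(1)$ vanishes as $N\to\infty$ and then $\zeta\to0$, with all other parameters fixed.

Round $m$ to $\hat m\in\mathcal A^N$. Round each entry of $\Delta_k$ independently and without bias to a neighboring point of $\theta\mathbb Z$, obtaining $D_k$. For a uniformly random site $i$, consider the sequence

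$$
a=\hat m_i,\qquad x_k=x_i(k\delta),\qquad d_k=\text{row }i\text{ of }D_k .
$$

Its label has law $\mu_{\hat m}$, and $\mathbb E[d_k\mid\mathsf h_{k-1}]=0$. Moreover,

$$
\xi=O(\theta),\qquad\bar\pi\le g\delta,\qquad\Lambda_k=\Gamma_k+O(\theta).
$$

Let $P_k$ be the law of $((\mathsf h_{k-1},\mathbf 1_{x_k\ne x_{k-1}}),d_k)$.

We realize this sequence by a rule. Take $\pi_k$ to be the conditional flip probability given $\mathsf h_{k-1}$. For $k\ge2$, draw $d_k$ from an optimal coupling for $W(P_k,\Lambda_{k-1})$, with $Y=\Lambda_{k-1}^{1/2}\gamma_{k-1}$. Draw $d_1$ independently of $\gamma_0$. By induction on $k$, the law of the history is reproduced exactly.

Averaging these kernels over the boxes of a fine partition preserves that law and changes Eq. (1) arbitrarily little. Up to this error, the second sum in Eq. (1) equals $\sum_{k\ge2}W(P_k,\Lambda_{k-1})$.

### 3. Interaction term

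Fix $k\ge2$. Given the past up to step $k-1$, including the roundings, draw $\ell$ independent continuations. Let $t$ list the site histories, and let $e^r$ and $D^r$ be the flips and rounded increments of continuation $r$.

The fraction of flips has mean at most $g\delta$ and variance at most $\zeta/4$. Rounding adds only a bounded diagonal matrix to the conditional covariances in the proof of Lemma 6(iii). Hence $(D^r)^{\mathsf T}D^{r'}/N=o(1)$ for $r\ne r'$, and $\Lambda^r=\Gamma_k+O(\theta)+o(1)$, in probability. For small $\theta$, the hypotheses of Lemma 7 therefore hold with probability $1-o(1)$.

Apply that lemma and take expectations. Replace $\Lambda^r$ by $\Gamma_k$ using Eq. (8), and then use concavity and $\mathbb EP^r=P_k$. Finally, replace $\Gamma_k$ by $\Lambda_{k-1}$ using Eq. (8) and Lemma 6(i,ii). The result is

$$
\frac{\mathbb E\operatorname{tr}\Delta_k^{\mathsf T}J\Delta_k}{2N}\le W(P_k,\Lambda_{k-1})+\frac{\sqrt{8g\delta}}n+\frac2n\sqrt{h(2g\delta)+\frac{\log|\mathcal T|}\ell}+O(\sqrt\theta)+o(1). \tag{10}
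$$

By Lemma 6(i), the terms $k=0,1$ in Eq. (7) together contribute at most $\frac32\big(\frac1{\kappa T}+\frac1n\big)$ per site.

### 4. Kinetic term

Let $\pi_i(z)=\Pr(x_i(\delta)\ne x_i(0)\mid z(0)=z)$. Compare the chain with the one in which the rate of spin $i$ is replaced by the constant $g$. From the stationary initial law, the relative entropy on $[0,\delta]$ is

$$
\delta\,\mathbb E\big[r_i\log(r_i/g)-r_i+g\big]=\delta\,(g-\mathbb Er_i).
$$

The logarithmic term vanishes by antisymmetry under $z\leftrightarrow z^i$.

In the comparison chain, spin $i$ changes sign with probability $e^{-g\delta}\sinh(g\delta)$. The data-processing inequality therefore gives

$$
\mathbb E\big[h(\pi_i)+\pi_i\log\tanh(g\delta)\big]\ge\delta\,\mathbb Er_i-\log\cosh(g\delta).
$$

The rule's $\pi_k$ is a conditional expectation of $\pi_i(z)$, and $h$ is concave. Since $\tanh y\le y$ and $\log\cosh y\le y^2/2$, the first sum in Eq. (1) is at least

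$$
\frac1N\sum_i\mathbb Er_i-\frac{g^2\delta}2. \tag{11}
$$

### 5. Proof of Theorem 3(b)

Combining Eqs. (1), (3), (7), (10) and (11), the constructed rule satisfies

$$
\frac{V(\hat m)}N+f(\mu_{\hat m})\ge\frac\lambda N-\mathcal E-O(\sqrt\theta)-2\sqrt{\frac{\log|\mathcal T|}\ell}-o(1),
$$

where

$$
\mathcal E=3\kappa+\frac3{2\kappa T}+\frac{\log2}T+\frac3{2n}+\frac{g^2\delta}2+9\sqrt{g\delta}+2\sqrt{h(2g\delta)} .
$$

Choose $\kappa$, then $T$, then $\delta$ so that $\mathcal E\le\varepsilon/4$. Next choose $\theta$, $\ell$, $\zeta$ and $N$, in this order, so that the other errors total less than $\varepsilon/4$. The constants $\delta,n,\theta$ depend only on $g$ and $\varepsilon$. Passing to the finite table loses at most $\varepsilon/2$, so $\Phi(\hat m)\ge\lambda/N-\varepsilon$. ∎

## Appendix D: Energy deficit of product states

We prove the second claim of Proposition 1. Set the diagonal of $J$ to zero, which leaves $\lambda-\lambda_{\rm prod}$ unchanged; still $\|J\|\le3$ with high probability.

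Let $\phi$ be an optimal product state, with longitudinal magnetizations $m_i$. Each spin is aligned with its mean field, so

$$
s_i:=\langle\sigma_i^x\rangle=\frac g{\sqrt{g^2+(Jm)_i^2}},\qquad\frac1N\sum_is_i\ge\frac g{\sqrt{g^2+9}},
$$

where the inequality is Jensen's. Choose local Pauli frames with $\tau_i^z\phi=\phi$ and $\sigma_i^z=m_i\tau_i^z+s_i\tau_i^x$. Then

$$
K\phi=\lambda_{\rm prod}\,\phi+\sum_{i<j}J_{ij}s_is_j\,\tau_i^x\tau_j^x\phi .
$$

Following Refs. [16,17], set $n_i=(\tau_i^x+\tau_i^y)/\sqrt2$ and $A=\sum_{i<j}J_{ij}n_in_j$. Let $e(t)$ be the expectation of $K$ in the state $e^{-\mathrm itA}\phi$. Since $n_in_j\phi=\mathrm i\,\tau_i^x\tau_j^x\phi$,

$$
e'(0)=\sum_{i\ne j}J_{ij}^2s_is_j\ge\frac{g^2N}{g^2+9}-o(N).
$$

Here we used that the off-diagonal matrix $(J_{ij}^2-1/N)$ has norm $o(1)$ with high probability, because the expected trace of its fourth power is $O(1/N)$.

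Put $b_i=\sum_jJ_{ij}n_j$. For a Pauli operator $P_i$ on site $i$,

$$
P_i(t):=e^{\mathrm itA}P_ie^{-\mathrm itA}=e^{\mathrm itb_in_i}P_ie^{-\mathrm itb_in_i},\qquad\big\|\partial_t^kP_i(t)\,\phi\big\|\le2^k\|b_i^k\phi\| .
$$

In the state $\phi$ the $n_j$ are independent uniform signs, so $\|b_i\phi\|^2\le9$ and $\|b_i^2\phi\|^2\le243$.

The interaction part of $e(t)$ is $\frac12\sum_{i,j}J_{ij}\langle\sigma_i^z(t)\phi,\sigma_j^z(t)\phi\rangle$. Differentiating twice and using $\|J\|\le3$ gives $|e''(t)|\le C(1+g)N$ with an absolute constant $C$. Therefore

$$
\lambda-\lambda_{\rm prod}\ge\frac{e'(0)^2}{2C(1+g)N}\ge c(g)N .\qquad∎
$$
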